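\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, ytableau, float, hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Hook length biases and elementary partition inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballantine, Burson, Craig, Folsom, and Wen proved that the partitions of $n$ into odd parts contain at least as many hooks of length $2$ as the partitions of $n$ into distinct parts, and that the same holds for hooks of length $3$ once $n>7$. Their argument for length $3$ depends on a Rademacher-type formula, Bessel function estimates, and a machine check of nearly $68{,}000$ cases.

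We give a short proof of their theorem in its full range. It uses only Euler's identity, geometric and telescoping series, and injections that change at most three parts of a partition. No value of $n$ has to be checked separately. The proof also gives explicit lower bounds, which show without the circle method that both differences tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The hook lengths of a partition determine the dimension of the corresponding irreducible representation of the symmetric group. Through the formula of Nekrasov and Okounkov \cite{NO} and its extension by Han \cite{Han}, they also govern the powers of Euler's product. This paper concerns the number of short hooks on the two sides of Euler's partition identity.

A \emph{partition} $\lambda$ of \emph{size} $n$ is a finite list $\lambda_1\geq\lambda_2\geq\cdots$ of positive integers, its \emph{parts}, with sum $n$. Its \emph{Young diagram} has left-aligned rows of $\lambda_1,\lambda_2,\dots$ boxes. The \emph{arm} of a box is the number of boxes to its right, the \emph{leg} is the number of boxes below it, and its \emph{hook length} is $\text{arm}+\text{leg}+1$. We call $\lambda$ \emph{odd} if all its parts are odd, and \emph{distinct} if no part is repeated. By Euler's identity \cite[Corollary 1.2]{And}, each $n$ has equally many partitions of the two kinds. Following \cite{BBCFW}, we write $a_t(n)$ for the number of boxes of hook length $t$ in the odd partitions of $n$ taken together, and $b_t(n)$ for the corresponding number for distinct partitions.

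\begin{example}
Figure \ref{fig1} shows that $a_2(5)=4$ and $b_2(5)=3$, while $a_3(5)=2$ and $b_3(5)=3$.
\begin{figure}[H]
\centering
\ytableausetup{smalltableaux}
\begin{ytableau}5\\4\\3\\2\\1\end{ytableau}\qquad
\begin{ytableau}5&2&1\\2\\1\end{ytableau}\qquad
\begin{ytableau}5&4&3&2&1\end{ytableau}\qquad
\begin{ytableau}5&3&2&1\\1\end{ytableau}\qquad
\begin{ytableau}4&3&1\\2&1\end{ytableau}
\caption{Hook lengths in the odd partitions (first three) and the distinct partitions (last three) of $5$.}
\label{fig1}
\end{figure}
\end{example}

Andrews' proof \cite{AndBeck} of a conjecture of Beck implies that $a_1(n)\leq b_1(n)$ for every $n$. Ballantine, Burson, Craig, Folsom, and Wen conjectured that for each $t\geq2$ the opposite inequality eventually holds, and they settled the first two cases.

\begin{theorem}[{\cite[Theorem 1.8]{BBCFW}}]\label{diff}
If $n\geq0$, then $a_2(n)\geq b_2(n)$. If $n>7$, then $a_3(n)\geq b_3(n)$.
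\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{BBCFW}}]\label{limit}
Both $a_2(n)-b_2(n)$ and $a_3(n)-b_3(n)$ tend to infinity with $n$.
\end{theorem}

The difficulty lies in the case $t=3$. In \cite{BBCFW}, this case of Theorem \ref{diff} is reduced to a linear inequality with $41$ terms for the number of partitions into distinct parts at least $9$. For $n>67910$ that inequality is deduced from a theorem of Erd\H{o}s, Nicolas, and Szalay \cite{ENS}, the exact formula of Hagis \cite{Hagis} with error bounds from \cite{BB}, and estimates for Bessel functions. The remaining range is checked by computer. Theorem \ref{limit} is proved separately, by Wright's circle method. The authors ask for other proofs of the case $t=3$ in \cite[Section 4.3]{BBCFW}.

Craig, Dawsey, and Han \cite{CDH} later showed that $a_t(n)/b_t(n)$ has a limit greater than $1$ for every $t\geq2$. Their proof also uses the circle method, and it gives no explicit range of $n$. For $t=2$, Berkovich and Dhar \cite{BD} and Chen \cite{Chen} used injections to prove analogues for partitions with bounded parts and for pairs of hooks. For $t=3$, we know of no earlier proof of Theorem \ref{diff} other than the original one.

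Here we prove both theorems by elementary means. For power series $F$ and $G$, write $F\succeq G$ if no coefficient of $F-G$ is negative. Both statements for $t=3$ follow from a single estimate.

\begin{theorem}\label{bound}
We have
\[
\sum_{n\geq0}\bigl(a_3(n)-b_3(n)\bigr)q^n\succeq -q^5+q^6-q^7+q^{13}+\frac{q^{19}+q^{20}}{1-q^6}\prod_{j\geq3}(1+q^j).
\]
\end{theorem}

\begin{remark}
We start from the same generating functions as \cite[Propositions 3.1, 3.2, 4.1, and 4.2]{BBCFW}. We rederive them by counting hooks of each shape directly, a method used for general $t$ in \cite[Section 2]{CDH}. The idea of expanding $q^m/(1+q^m)$ until the remainder is $q^{4m}/(1+q^m)$ is also taken from \cite{BBCFW}. The new step is to bound all these remainders at once, by comparing the distinct partitions that omit $m$ with those that contain $1$. This absorbs all but three of the negative terms, and a second injection disposes of those three. The general linear inequalities and asymptotic formulas that serve as tools in \cite{BBCFW} are neither used nor reproved. The only result we quote is Euler's identity.
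\end{remark}

Section \ref{sec_ineq} contains the two injections. We treat hooks of length $2$ in Section \ref{sec_2}. In Section \ref{sec_3} we prove Theorem \ref{bound}, which completes the proof of Theorem \ref{diff}. Theorem \ref{limit} is deduced in Section \ref{sec_growth}, and Section \ref{sec_further} closes with two questions.

\section{Elementary inequalities for partitions into distinct parts}\label{sec_ineq}

We work with formal power series and write $(a;q)_k:=\prod_{j=0}^{k-1}(1-aq^j)$ for $0\leq k\leq\infty$. Put
\[
Q:=(-q;q)_\infty=\frac1{(q;q^2)_\infty},\qquad R:=(-q^3;q)_\infty=\frac{Q}{(1+q)(1+q^2)}.
\]
The equality of the two products for $Q$ is Euler's identity, so $Q$ generates both the distinct and the odd partitions. The series $R$ generates the set $\mathcal R$ of distinct partitions whose parts are all at least $3$. Inequalities in the sense of $\succeq$ may be added, and may be multiplied by any series with non-negative coefficients.

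\begin{lemma}\label{omit}
For every $m\geq2$,
\[
\frac{Q}{1+q^m}\succeq\frac{qQ}{1+q}.
\]
\end{lemma}

\begin{proof}
The left side generates the distinct partitions that omit the part $m$, and the right side generates those that contain the part $1$. Let $\lambda$ be a distinct partition containing $1$. If $\lambda$ omits $m$, leave it unchanged. Otherwise, delete the parts $1$ and $m$ and add $m+1$ to the largest remaining part, with the understanding that $(m,1)$ becomes $(m+1)$. The new largest part exceeds $m$, so the result is a distinct partition of the same size that omits both $1$ and $m$.

The two cases are distinguished by whether the image contains $1$. In the second case we recover $\lambda$ by subtracting $m+1$ from the largest part and restoring $1$ and $m$. The map is therefore injective.
\end{proof}

\begin{lemma}\label{slow}
We have
\begin{align}
(1-q)R&\succeq 1-q,\label{slow1}\\
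(q^5+q-1)R&\succeq -1+q-q^3+q^5-q^7+q^8.\label{slow2}
\end{align}
\end{lemma}

\begin{proof}
Adding $1$ to the largest part maps the non-empty members of $\mathcal R$ injectively into $\mathcal R$. The partitions missed are the empty partition, $(3)$, $(4,3)$, and those of the form $(m+1,m,\dots)$ with $m\geq4$. If $T$ generates this last family, then $R=q(R-1)+1+q^3+q^7+T$, that is,
\begin{equation}\label{RT}
(1-q)R=1-q+q^3+q^7+T.
\end{equation}
This gives \eqref{slow1}.

In a partition counted by $T$, replace the two largest parts $m+1$ and $m$ by the single part $2m-4$. This lowers the size by $5$. Since $2m-4\geq m\geq4$, the result lies in $\mathcal R$ and has largest part $2m-4$, from which $m$ can be recovered. The map is thus injective, and it misses the empty partition and $(3)$. Hence $q^5(R-1-q^3)\succeq T$. Substituting for $T$ from \eqref{RT} gives \eqref{slow2}.
\end{proof}

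\section{Hooks of length $2$}\label{sec_2}

Let $A_t:=\sum_{n\geq0}a_t(n)q^n$ and $B_t:=\sum_{n\geq0}b_t(n)q^n$. In this section we compute $A_2$ and $B_2$ and compare them. The \emph{gap} of a part $\lambda_i$ is $\lambda_i-\lambda_{i+1}$, where the last part is regarded as being followed by $0$. Two facts can be read off from any Young diagram.
\begin{itemize}
\item[(H)] The hooks of length $t$ with leg $0$ correspond bijectively to the parts with gap at least $t$.
\item[(V)] The hooks of length $t$ with arm $0$ correspond bijectively to the part sizes that occur at least $t$ times.
\end{itemize}

\subsection{Odd partitions}
Let $m$ be a positive odd integer. The product $Q=1/(q;q^2)_\infty$ shows that the odd partitions with at least $k$ parts equal to $m$ are generated by $q^{km}Q$. Likewise, those that contain $m+2$ and omit $m$ are generated by $q^{m+2}(1-q^m)Q$.

\begin{proposition}\label{A2}
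We have
\[
A_2=\left(\frac{q^3}{1-q^2}+\frac{q^2}{1-q^4}\right)Q.
\]
\end{proposition}

\begin{proof}
In an odd partition, the parts with gap at least $2$ are the last occurrences of the part sizes greater than $1$. Every hook of length $2$ has leg $0$ or arm $0$, so (H) and (V) give $A_2=\sum_{m\text{ odd}}(q^{m+2}+q^{2m})Q$.
\end{proof}

\subsection{Distinct partitions}
For $k\geq2$, let $G_k$ be the generating function for the total number of parts with gap at least $k$ in the distinct partitions of $n$. Such a part has the form $j+k-1$, where $j\geq1$ and none of $j,\dots,j+k-2$ is a part. The resulting sum telescopes:
\begin{align*}
G_k=\sum_{j\geq1}\frac{q^{j+k-1}Q}{(-q^j;q)_k}
&=\frac{q^{k-1}}{1-q^{k-1}}\sum_{j\geq1}\left(\frac{Q}{(-q^{j+1};q)_{k-1}}-\frac{Q}{(-q^j;q)_{k-1}}\right)\\
&=\frac{q^{k-1}}{1-q^{k-1}}\left(Q-\frac{Q}{(-q;q)_{k-1}}\right).
\end{align*}
In particular,
\begin{equation}\label{gaps}
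G_2=\frac{q^2Q}{1-q^2},\qquad G_3=\frac{q^2(Q-R)}{1-q^2}.
\end{equation}

\begin{proposition}\label{B2}
We have $B_2=q^2Q/(1-q^2)$.
\end{proposition}

\begin{proof}
Consider a part with gap $g$ in a distinct partition. Read from right to left, the hook lengths in its row increase strictly and begin
\begin{equation}\label{row}
1,\,2,\,\dots,\,g,\,g+2,\,\dots,
\end{equation}
where the list stops at $g$ exactly when the part equals $g$. So the row has a hook of length $2$ if and only if $g\geq2$, and $B_2=G_2$.
\end{proof}

\subsection{Proof of Theorem \ref{diff} for $t=2$}
By Propositions \ref{A2} and \ref{B2},
\begin{equation}\label{D2}
A_2-B_2=\left(\frac{q^3}{1-q^2}-\frac{q^4}{1-q^4}\right)Q=\sum_{m\text{ odd}}q^{m+2}(1-q^m)Q.
\end{equation}
Thus $a_2(n)-b_2(n)$ counts the pairs $(\lambda,m)$ in which $m\geq1$ is odd and $\lambda$ is an odd partition of $n$ that contains $m+2$ and omits $m$. In particular, it is non-negative. \qed

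\section{Hooks of length $3$}\label{sec_3}

We find $A_3$ and $B_3$ in the same way, and then apply the lemmas of Section \ref{sec_ineq} to their difference.

\subsection{Odd partitions}
There is now one more shape of hook to count.

\begin{proposition}\label{A3}
We have
\[
A_3=\left(-\frac{q^4}{1+q^2}+\frac{q^3}{1-q^2}+\frac{q^3}{1-q^6}\right)Q.
\]
\end{proposition}

\begin{proof}
Let $\lambda$ be an odd partition, and let $m$ run over the positive odd integers. By (H), there is one hook of length $3$ with leg $0$ for each $m$ such that $\lambda$ contains $m+2$ and omits $m$. By (V), there is one with arm $0$ for each $m$ that occurs at least three times.

The remaining hooks of length $3$ have arm $1$ and leg $1$. In a row of length $m+2$, the box with arm $1$ lies in column $m+1$. Since $m+1$ is even, it is not a part, so every box below this one also lies in a row of length $m+2$. Hence there is one such hook for each $m$ such that $m+2$ occurs at least twice. Altogether,
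\begin{align*}
A_3&=\sum_{m\text{ odd}}\left(q^{m+2}(1-q^m)+q^{3m}+q^{2m+4}\right)Q\\
&=\left(\frac{q^6-q^4}{1-q^4}+\frac{q^3}{1-q^2}+\frac{q^3}{1-q^6}\right)Q.\qedhere
\end{align*}
\end{proof}

\subsection{Distinct partitions}
Here the gap counts \eqref{gaps} are all we need.

\begin{proposition}\label{B3}
We have
\[
B_3=Q\sum_{m\geq2}\frac{q^m}{1+q^m}-\frac{q^2R}{1-q^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{row}, a row of a distinct partition has a hook of length $3$ if and only if its length is at least $2$ and its gap is not $2$. The first term counts all parts that are at least $2$. Those with gap $2$ are counted by $G_2-G_3$, which equals $q^2R/(1-q^2)$ by \eqref{gaps}.
\end{proof}

\subsection{Proof of Theorem \ref{diff} for $t=3$}
We first cancel the terms common to $A_3$ and $B_3$. Set
\[
L:=\sum_{m\geq4}\frac{q^{4m}}{1+q^m}.
\]

\begin{proposition}\label{D3}
We have
\[
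A_3-B_3=QL+\left(\frac{q^6}{1-q^2}-q^5-q^7-\frac{q^{15}+q^{16}+q^{17}+q^{18}}{1-q^6}\right)R.
\]
\end{proposition}

\begin{proof}
Apply $\frac{x}{1+x}+\frac{x^4}{1+x}=x-x^2+x^3$ with $x=q^m$ for each $m\geq4$. This gives
\[
\sum_{m\geq2}\frac{q^m}{1+q^m}+L=\frac{q^2}{1+q^2}+\left(\frac{q^4}{1-q}-\frac{q^8}{1-q^2}\right)+\left(\frac{q^3}{1+q^3}+\frac{q^{12}}{1-q^3}\right).
\]
We compare the three summands on the right with the three fractions in Proposition \ref{A3}:
\begin{align*}
\frac{q^2}{1+q^2}&=-\frac{q^4}{1+q^2}+q^2,\\
\frac{q^4}{1-q}-\frac{q^8}{1-q^2}&=\frac{q^3}{1-q^2}-q^3+q^4+q^6,\\
\frac{q^3}{1+q^3}+\frac{q^{12}}{1-q^3}&=\frac{q^3}{1-q^6}-q^6+\frac{q^{15}}{1-q^6}.
\end{align*}
Adding these and using Propositions \ref{A3} and \ref{B3}, we obtain
\[
A_3-B_3=QL+\frac{q^2R}{1-q^2}-\left(q^2-q^3+q^4+\frac{q^{15}}{1-q^6}\right)Q.
\]
The claim follows because $Q=(1+q+q^2+q^3)R$, and consequently $(q^2-q^3+q^4)Q=(q^2+q^4+q^5+q^7)R$.
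\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Applying Lemma \ref{omit} to each term of $QL$ gives
\[
QL\succeq\frac{q^{16}}{1-q^4}\cdot\frac{qQ}{1+q}=\frac{q^{17}}{1-q^2}R.
\]
The series $(q^6+q^{17})/(1-q^2)$ contains each power of $q$ from $q^{16}$ onward exactly once, so
\[
\frac{q^6+q^{17}}{1-q^2}-\frac{q^{15}+q^{16}+q^{17}+q^{18}}{1-q^6}
=q^6+q^8+q^{10}+q^{12}+q^{14}-q^{15}+\frac{q^{19}+q^{20}}{1-q^6}.
\]
Proposition \ref{D3} therefore yields
\[
A_3-B_3\succeq(q^5+q^7)(q^5+q-1)R+q^{14}(1-q)R+\frac{q^{19}+q^{20}}{1-q^6}R.
\]
By Lemma \ref{slow}, the sum of the first two terms is coefficientwise at least
\[
(q^5+q^7)(-1+q-q^3+q^5-q^7+q^8)+q^{14}(1-q)=-q^5+q^6-q^7+q^{13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff} for $t=3$]
The only negative coefficients of the lower bound in Theorem \ref{bound} are those of $q^5$ and $q^7$. Hence $a_3(n)\geq b_3(n)$ for all $n\notin\{5,7\}$.
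\end{proof}

\begin{remark}
Proposition \ref{D3} gives $A_3-B_3\equiv-q^5+q^6-q^7\pmod{q^8}$, so the inequality does fail at $n=5$ and $n=7$.
\end{remark}

\section{Growth of the differences}\label{sec_growth}

The bounds already obtained are enough to show that both differences diverge.

\begin{proof}[Proof of Theorem \ref{limit}]
For each odd $m$ with $3\leq m\leq n-2$, the partition $(m+2,1,\dots,1)$ of $n$ contains $m+2$ and omits $m$. By \eqref{D2},
\[
a_2(n)-b_2(n)\geq\left\lfloor\frac{n-3}{2}\right\rfloor.
\]
For $n\geq19$, Theorem \ref{bound} shows that $a_3(n)-b_3(n)$ is at least the number of partitions of $n-19$ in $\mathcal R$. These include $(n-19-j,j)$ for $3\leq j<(n-19)/2$, so
\[
a_3(n)-b_3(n)\geq\left\lfloor\frac n2\right\rfloor-12.
\]
Both lower bounds tend to infinity.
\end{proof}

\section{Further questions}\label{sec_further}

Explicit ranges for the inequality $a_t(n)\geq b_t(n)$ with $4\leq t\leq10$ are proposed in \cite[Conjecture 1.7]{BBCFW}. By \cite[Theorem 2.2]{CDH}, the quotient $(A_t-B_t)/Q$ is a rational function when $t$ is even, and is a rational function minus $\sum_{m\geq1}q^m/(1+q^m)$ when $t$ is odd. Lemma \ref{omit} thus applies to the non-rational part for every odd $t$. Can it be combined with variants of Lemma \ref{slow} to reach the conjectured ranges?

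Both lemmas of Section \ref{sec_ineq} are proved by injections, but the cancellation in Proposition \ref{D3} is algebraic. Is there a simple direct injection between the hooks of length $3$ themselves for $n>7$, of the kind asked for in \cite[Section 4.3]{BBCFW}?

\end{document}
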